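\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Piercing axis-parallel boxes by labeling them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a largest collection of pairwise disjoint members of a finite
family $\F$ of axis-parallel boxes in $\R^d$. Suppose that whenever $F\in\F$
meets $M\in\M$, a corner of $M$ lies in $F$ or half of the corners of $F$ lie
in $M$. Chudnovsky, Spirkl and Zerbib showed that $(2^d+d^2+4d)|\M|$ points then
suffice to pierce $\F$. We give a short self-contained proof. An explicit rule
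assigns to every box one of at most $(2^d+d^2+3d+1)|\M|$ labels, and the boxes
with a given label have a common point.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{box} in $\R^d$ is a product of $d$ nonempty compact intervals, and its
\emph{corners} are its vertices. Given a finite family $\F$ of boxes, a
\emph{matching} is a subfamily whose members are pairwise disjoint, and a
\emph{cover} is a set of points meeting every member of $\F$. We write $\nu(\F)$
for the size of a largest matching and $\tau(\F)$ for the size of a smallest
cover.

Gallai observed that $\tau=\nu$ when $d=1$. For $d=2$, Wegner's conjecture
\cite{wegner} that $\tau\le 2\nu-1$ was recently refuted by Ajwani, Gajjala,
Raman and Ray \cite{agrr}. On the other hand Zerbib \cite{zerbib}, following work
of Rao, Eom and Kim \cite{rek}, proved that $\tau\le c\nu$ in the plane with
$c<1.6\cdot 10^{11}$, answering a question of Gy\'arf\'as and Lehel \cite{gl}.
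In general dimension K\'arolyi \cite{karolyi} proved that
$\tau\le\nu(1+\log_2\nu)^{d-1}$, and Tomon \cite{tomon} showed that $\tau/\nu$ is
unbounded for each $d\ge3$. A linear bound valid in all dimensions therefore
requires an extra hypothesis, such as the one in the following theorem.

\begin{theorem}[Chudnovsky, Spirkl and Zerbib \cite{csz}]\label{thm:csz}
Let $\F$ be a finite family of boxes in $\R^d$ with a maximum matching $\M$ of
the following kind: if $F\in\F$ and $M\in\M$ intersect, then $F$ contains a
corner of $M$ or $M$ contains at least $2^{d-1}$ corners of $F$. Then
$\tau(\F)\le(2^d+(4+d)d)\,\nu(\F)$.
\end{theorem}

In \cite{csz} this result is applied to rectangles of bounded aspect ratio, a
case for which Caoduro \cite{caoduro} later found a simple direct argument. For
Theorem~\ref{thm:csz} itself we know of no earlier proof besides the original
one. The purpose of this note is to give a simpler proof, which also lowers the
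constant by $d-1$.

\begin{theorem}\label{thm:main}
Under the hypothesis of Theorem~\ref{thm:csz},
\[
\tau(\F)\le(2^d+d^2+3d+1)\,\nu(\F).
\]
\end{theorem}

Several ideas below are due to Chudnovsky, Spirkl and Zerbib: piercing the
corners of $\M$, grouping the remaining boxes by the one or two members of $\M$
that they meet, counting the groups through a large directed cut, and exchanging
a few members of $\M$ for a larger number of boxes. We obtain the cut by the
standard random coloring. The simplification lies in the two longest steps of
their proof.

The first of these, \cite[Lemma~4.2]{csz}, is a case analysis of the relative
positions of six boxes. We replace it with the remark that the group of a box can
be read off by shooting two rays from any of its points (Lemma~\ref{lem:ray}).
The second, \cite[Theorem~4.5]{csz}, sorts the groups by their matching numbers
and passes to hyperplane sections. It then applies the theorem of Fon-Der-Flaass
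and Kostochka \cite{fk} that $\nu=2$ implies $\tau\le d+1$, derived in \cite{csz}
from K\'arolyi's recursion. We replace all of this with one labeling rule. The
rule was suggested by the bound of \cite{fk}, but the only piercing result that
it needs is that pairwise intersecting boxes share a point. The proof uses no
induction, and no preliminary reduction to families without nested boxes.

Section~\ref{sec:tools} collects notation and three standard observations, and
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Definitions and tools}\label{sec:tools}

We write a box as $F=p_1(F)\times\dots\times p_d(F)$. Its \emph{lower} and
\emph{upper $i$-facets} are obtained by replacing $p_i(F)$ with its left and its
right endpoint, respectively. These two facets are \emph{opposite}; two facets
that are not opposite share a corner. We write $G\prec_j F$ if
$\max p_j(G)<\min p_j(F)$. Thus $F$ and $G$ are disjoint exactly when
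$G\prec_jF$ or $F\prec_jG$ for some $j$.

\begin{observation}\label{obs:helly}
Finitely many pairwise intersecting boxes have a common point.
\end{observation}
\begin{proof}
Take the point whose $j$th coordinate is the least of the numbers $\max p_j(F)$,
for each $j$.
\end{proof}

\begin{observation}\label{obs:facet}
A box $M$ that contains at least $2^{d-1}$ corners of a box $F$ contains a facet
of $F$.
\end{observation}
\begin{proof}
If $n_j$ endpoints of $p_j(F)$ lie in $p_j(M)$, then $M$ contains
$n_1\cdots n_d$ corners of $F$. So every $n_j$ is positive, and all but at most
one of them equal $2$.
\end{proof}

\begin{observation}\label{obs:exchange}
If $\M$ is a maximum matching in $\F$, then any $s$ pairwise disjoint boxes of
$\F$ together meet at least $s$ members of $\M$.
\end{observation}
\begin{proof}
Otherwise, substituting them for the members that they meet gives a larger
matching.
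\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\F$ and $\M$ as in the theorem, and put $k=|\M|=\nu(\F)$. For distinct
$A,B\in\M$ and $i\in\{1,\dots,d\}$, let $\B(A,i,B)$ consist of the boxes of $\F$
that have their lower $i$-facet in $A$, have their upper $i$-facet in $B$, and
meet no other member of $\M$. If this set is nonempty, we call it the
\emph{$i$-bundle from $A$ to $B$}.

\begin{lemma}\label{lem:types}
Every $F\in\F$ contains a corner of a member of $\M$, or meets exactly one member
of $\M$, or belongs to a bundle.
\end{lemma}
\begin{proof}
Suppose that the first two alternatives fail. Since $\M$ is maximum, $F$ meets
some member of $\M$, and hence at least two. By Observation~\ref{obs:facet}, each
member meeting $F$ contains a facet of $F$. These facets are pairwise disjoint,
so there are just two of them, and they are opposite.
\end{proof}

\begin{lemma}\label{lem:ray}
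Fix $i$, color each member of $\M$ red or blue, and consider the $i$-bundles from
a red box to a blue box. Boxes in different such bundles are disjoint.
\end{lemma}
\begin{proof}
Let $x\in F\in\B(A,i,B)$, with $A$ red and $B$ blue. Starting at $x$ and
decreasing the $i$th coordinate, we reach $A$ without leaving $F$, and $F$ meets
no other red box. So $A$ is the first red box on this ray. In the same way, $B$
is the first blue box on the opposite ray. Hence $x$ determines $A$ and $B$.
\end{proof}

\begin{lemma}\label{lem:count}
For each $i$ there are at most $4k$ $i$-bundles.
\end{lemma}
\begin{proof}
Choose one box from each $i$-bundle. Color the members of $\M$ red or blue,
independently and uniformly at random, and keep the chosen boxes whose bundles go
from red to blue. Each is kept with probability $1/4$. By Lemma~\ref{lem:ray} the
boxes kept form a matching, so there are never more than $k$ of them.
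\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label each $F\in\F$ by the first of the following rules that applies, making any
choices arbitrarily.
\begin{enumerate}
\item If $F$ contains a corner $x$ of a member of $\M$, its label is $x$.
\item If $F$ meets exactly one member $M$ of $\M$, its label is $M$.
\item If $F\in\B(A,i,B)$, and $G\prec_jF$ for some $G\in\B(A,i,B)$ and some $j$,
its label is $(A,i,j)$.
\item If $F\in\B(A,i,B)$, its label is $(A,i,B)$.
\end{enumerate}
By Lemma~\ref{lem:types}, every box receives a label. In rule (3) we have
$j\ne i$. Indeed, $A$ contains the lower $i$-facets of both $G$ and $F$, so
$G\prec_iF$ would force $G\subseteq A$, whereas $G$ meets $B$. By
Lemma~\ref{lem:count}, the number of labels is therefore at most
\[
2^dk+k+d(d-1)k+4dk=(2^d+d^2+3d+1)k.
\]

By Observation~\ref{obs:helly}, it remains to show that two boxes $F,F'$ with the
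same label intersect. This is clear for rule (1), and for rule (2) it follows
from Observation~\ref{obs:exchange}. If $F$ and $F'$ are disjoint boxes of one
bundle, then one of them satisfies the condition in rule (3); this settles
rule~(4).

Finally, suppose that $F$ and $F'$ are disjoint and are both labeled $(A,i,j)$.
Then there are $B,B'\in\M$ and boxes $G\prec_jF$ and $G'\prec_jF'$ with
\[
F,G\in\B(A,i,B)\qquad\text{and}\qquad F',G'\in\B(A,i,B').
\]
If $B=B'$, assume by symmetry that $\max p_j(G)\le\max p_j(G')$. Then
$G\prec_jF'$, so $F,F',G$ are three pairwise disjoint boxes meeting only the
members $A,B$ of $\M$. If $B\ne B'$, apply Lemma~\ref{lem:ray} with $A$ as the
only red box. It shows that $F,F',G,G'$ are four pairwise disjoint boxes, and
they meet only the members $A,B,B'$ of $\M$. Both cases contradict
Observation~\ref{obs:exchange}.
\end{proof}

\begin{remark}
For $d\ge2$, the same labeling in fact uses at most $(2^d+(d+1)^2)k$ labels. Fix
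$i$ and one index $j\ne i$. In the proof of Lemma~\ref{lem:count}, choose two
disjoint boxes from each $i$-bundle that has them, and one box from each other
$i$-bundle. Again at most $4k$ boxes are chosen. Every label $(A,i,j)$ in use
comes from an $i$-bundle that starts at $A$ and has two disjoint boxes. So at
most $4k$ labels in use have the form $(A,i,B)$ or $(A,i,j)$, and at most
$4k+(d-2)k$ have middle entry $i$. The total is at most $(2^d+1+d(d+2))k$. In
particular the constant $2^d+(3+d)d$, given in \cite[Theorem~4.6]{csz} under an
additional extremality assumption on $\M$, holds without that assumption.
\end{remark}

\end{document}
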